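\documentclass{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{claim}{Claim}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\defhigh}[1]{\textsc{#1}}
\newcommand{\leL}{\le_{\mathrm{L}}}
\newcommand{\der}[1]{\partial{#1}/\partial\beta}
\newcommand{\uh}{{\upharpoonright}}

\begin{document}

\title{Extending the Limit Theorem of Barmpalias and Lewis-Pye beyond bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Titov extended the Limit Theorem of Barmpalias and Lewis-Pye to all reals: if $\beta$ is Martin-Löf random and $g$ is a translation function from $\beta$ to $\alpha$ that is nondecreasing, or of bounded variation, then
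\[
\lim_{q\nearrow\beta}\frac{\alpha-g(q)}{\beta-q}
\]
exists and is independent of $g$. We prove this for every c.e.\ set of approximations that can be visited by a curve of finite length, and we show that the limit is zero exactly if $\alpha$ is not Martin-Löf random. Here neither randomness nor finite length can be relaxed, and the limit is a derivation on a real closed field that contains all reals Solovay reducible to $\beta$.

We then determine the random $\beta$ at which the limit exists for \emph{every} Solovay reduction, with no assumption on its variation. They are the left non-porosity points. They include all Turing incomplete random reals and also some complete ones, which settles a question of Bienvenu, Hölzl, Miller, and Nies. Finally, we characterize the reals at which the theorem holds for nondecreasing functions. With countably many exceptions, these are the computably random reals.
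\end{abstract}

\section{Introduction and background}

\subsection*{Preliminaries}

For the basics of algorithmic randomness, including Solovay tests, martingales, and the Ku\v{c}era--G\'acs theorem, see~\cite{DH}. The word \emph{random} on its own means Martin-Löf random. We write $\mu$ for Lebesgue measure and $LC(\beta)$ for the set of rationals in $[0,\beta)$. Except in Theorem~\ref{thm:main} and its proof, where it may be any real, $\beta$ lies in $(0,1)$.

\begin{definition}
A partial computable function $g$ from $\Q\cap[0,1)$ to itself is a \defhigh{translation function} from $\beta$ to $\alpha$ if it is defined and smaller than $\alpha$ on $LC(\beta)$ and tends to $\alpha$ as $q\nearrow\beta$. Its \defhigh{ratio} is
\[
\rho_g(q)=\frac{\alpha-g(q)}{\beta-q}\qquad(q\in LC(\beta)).
\]
If $\rho_g$ is bounded, then $g$ is a \defhigh{Solovay reduction} and $\alpha$ is \defhigh{Solovay reducible} to $\beta$.
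\end{definition}

Limits of $\rho_g$ are taken as $q\nearrow\beta$. Monotonicity and variation refer to the whole domain of $g$. We will use the following two results.

\begin{theorem}[Demuth~\cite{Demuth}; see~\cite{BMN}; relativized]\label{thm:demuth}
An $A$-computable function of bounded variation on $[0,1]$ is differentiable at every point that is random relative to $A$.
\end{theorem}

\begin{theorem}[Downey et al.~\cite{DHMN}; Reimann, Slaman~\cite{RS}]\label{thm:basis}
If $\beta$ is random, then every nonempty $\Pi^0_1$ subclass of $2^\omega$ has a member relative to which $\beta$ is random.
\end{theorem}

\subsection*{The Limit Theorem and its known extensions}

Ku\v{c}era and Slaman~\cite{KS} proved that every left-c.e.\ real is Solovay reducible to every random left-c.e.\ real. The Limit Theorem sharpens their result.

\begin{theorem}[Barmpalias, Lewis-Pye, 2017~\cite{BLP}]\label{thm:blp}
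Let $a_n\nearrow\alpha$ and $b_n\nearrow\beta$ be computable sequences of rationals, where $\beta$ is random. Then $(\alpha-a_n)/(\beta-b_n)$ converges to a real $d$ that depends only on $\alpha$ and $\beta$. We have $d=0$ if and only if $\alpha$ is not random.
\end{theorem}

Miller~\cite{Miller} extended this to differences of left-c.e.\ reals. He showed that the limit is a derivation on them and that the nonrandom ones form a real closed field. Titov removed the assumption that the reals are approximable.

\begin{theorem}[Titov, 2024~\cite{T24}]\label{thm:titov}
Let $\beta$ be random. Then for every $\alpha$ there is a real $d$ such that $\rho_g\to d$ for all nondecreasing translation functions $g$ from $\beta$ to $\alpha$.
\end{theorem}

In~\cite{T25}, Titov replaced monotonicity by bounded variation and also treated functions of a real argument; see the summary in~\cite[Theorem~14]{ST}. Neither of these statements contains the last clause of Theorem~\ref{thm:blp}. In~\cite{T24}, he further showed that a Solovay reduction between left-c.e.\ reals need not have a limit, conjectured a version for S2a-reducibility, and asked about Schnorr randomness. The conjecture was refuted by Sirotenko and Titov~\cite{ST}.

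\subsection*{The results}

Theorem~\ref{thm:main} replaces the graph of $g$ by any c.e.\ set of finite length. The set may be sparse, multivalued and imprecise, and it may approach $\beta$ from both sides. The theorem includes the clause on $d=0$. Section~\ref{sec:scope} shows that its hypotheses are sharp and identifies the reals $\alpha$ that it covers. It also extends Miller's derivation to every random $\beta$ and proves a corrected form of Titov's conjecture.

The next two sections return to translation functions. Section~\ref{sec:arbitrary} drops every assumption on variation and characterizes the random reals at which all Solovay reductions have a limit. Section~\ref{sec:monotone} replaces randomness in Theorem~\ref{thm:titov} by a strictly weaker condition, which is necessary and sufficient.

\section{The theorem}

A triple $(b,a,r)$ of rationals with $r\ge0$ stands for the \defhigh{square} $[b-r,b+r]\times[a-r,a+r]$, that is, for a point known with precision $r$.

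\begin{definition}
A \defhigh{translation set} from $\beta$ to $\alpha$ is a c.e.\ set $T$ of such triples whose closure contains $(\beta,\alpha,0)$. It has \defhigh{finite length} if there is an integer $L$ such that, for any finitely many of its squares, some polygonal path of length at most $L$ starts at the origin and meets them all. It has \defhigh{slope} $d$ if, for every $\varepsilon>0$, there is a neighborhood $W$ of $(\beta,\alpha,0)$ such that
\begin{equation}\label{eq:slope}
|\alpha-a-d(\beta-b)|\le\varepsilon|\beta-b|+(|d|+2)r\qquad\text{for all }(b,a,r)\in T\cap W.
\end{equation}
\end{definition}

We always take $W$ to be an open rational box, so that $T\cap W$ is c.e. For triples with $r=0$, condition~\eqref{eq:slope} says that $(\alpha-a)/(\beta-b)\to d$ as $(b,a)\to(\beta,\alpha)$.

\begin{theorem}\label{thm:main}
Let $\beta$ be random, and suppose that there is a translation set of finite length from $\beta$ to $\alpha$. Then there is a real $d$, written $\der{\alpha}$, such that every such set has slope $d$ and no other slope. Moreover, $d=0$ exactly if $\alpha$ is not random.
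\end{theorem}

We first record two special cases, both with $r=0$.

\begin{corollary}\label{cor:main}
Let $\beta$ be random. In each of the following cases, the limit exists, equals $\der{\alpha}$, and vanishes exactly if $\alpha$ is not random.
\begin{enumerate}
\item[(i)] The limit of $\rho_g$, for a translation function $g$ of bounded variation from $\beta$ to $\alpha$. The requirement $g(q)<\alpha$ may be dropped here.
\item[(ii)] The limit of $(\alpha-a_n)/(\beta-b_n)$ along any subsequence with $(b_n,a_n)\to(\beta,\alpha)$, for a computable sequence of rational points $(b_n,a_n)$ that lie, in any order, on a rectifiable curve.
\end{enumerate}
\end{corollary}

Part~(i) contains Theorem~\ref{thm:titov} and its extension to rational translation functions of bounded variation. Part~(ii) contains Theorem~\ref{thm:blp} and Miller's limit theorem. Neither the curve nor the subsequence has to be computable.

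\begin{remark}
A machine computing a real function $f$ on $[0,\beta)$ yields the triples $(q,a,2^{-n})$, where $a$ is its $n$th approximation on the rational input $q\in[0,1]$. If these outputs are consistent with a function of bounded variation, Theorem~\ref{thm:main} applies, and letting $n\to\infty$ gives~(i) for $f$. If $\beta$ is not right-c.e., it suffices that $f$ has variation at most some integer $V$ on $[0,\beta)$. Indeed, the rationals $p$ such that finitely many outputs at arguments $q\le p$ force a variation above $V$ form a c.e.\ set disjoint from $LC(\beta)$. This set omits some $p>\beta$, and we keep only the triples with $q\le p$.
\end{remark}

The proof of Theorem~\ref{thm:main} has three parts. In Section~\ref{sec:exists}, we choose a curve through the squares that preserves the randomness of $\beta$, and we show that it has a single tangent at $(\beta,\alpha)$. Section~\ref{sec:unique} shows uniqueness, and Section~\ref{sec:zero} treats the value zero. The idea of passing to an oracle that preserves randomness is taken from Brattka, Miller, and Nies~\cite{BMN}, who applied it to Jordan decompositions; see also~\cite{NTY}.

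\subsection{The slope exists}\label{sec:exists}

Fix a translation set $T$ from $\beta$ to $\alpha$ with length bound $L\ge1$.

\begin{claim}\label{cl:curve}
There are an oracle $A$, relative to which $\beta$ is random, and an $A$-computable $L$-Lipschitz curve $\gamma=(u,v)\colon[0,1]\to\R^2$ that meets all squares of $T$.
\end{claim}

\begin{proof}
Let each element of $2^\omega$ code, through binary expansions, points $\gamma(s)\in[-L,L]^2$ for all dyadic $s\in[0,1]$. Require that
\[
|\gamma(s)-\gamma(s')|\le L|s-s'|\qquad\text{and}\qquad\min_{0\le k\le 2^n}\operatorname{dist}(\gamma(k2^{-n}),S)\le L2^{-n}
\]
for all dyadic $s,s'$, all $n$, and all squares $S$ of $T$. Since $T$ is c.e., this defines a $\Pi^0_1$ class. Any finitely many requirements are met by a polygonal path traversed at constant speed, so the class is nonempty by compactness. Each member computes an $L$-Lipschitz curve whose compact image has distance zero from every square. Now apply Theorem~\ref{thm:basis}.
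\end{proof}

The image of $\gamma$ is closed, so $Z=\{t:\gamma(t)=(\beta,\alpha)\}$ is nonempty.

\begin{claim}
At every $t\in Z$, the curve $\gamma$ is differentiable and $u'(t)\ne0$.
\end{claim}

\begin{proof}
Suppose that $t$ fails a Solovay test relative to $A$, consisting of intervals with centers $m_i\in[0,1]$ and radii $\delta_i$. Then $\beta=u(t)$ fails the test with centers $u(m_i)$ and radii $L\delta_i$. So $t$ is random relative to $A$, and $u'(t)$ and $v'(t)$ exist by Theorem~\ref{thm:demuth}.

Let $U_n$ be the union of all open rational intervals $I$ with $\mu(u^{-1}(I))>2^{n+1}\mu(I)$. These sets are uniformly c.e.\ in $A$. A compact subset of $U_n$ is covered by finitely many such intervals, and in a minimal subcover no point lies in three of them. Their total length is thus at most $2^{-n-1}\sum_I\mu(u^{-1}(I))\le2^{-n}$. Hence $\mu(U_n)\le2^{-n}$.

If $u'(t)=0$, then $u$ maps $(t-h,t+h)$ into an interval of length $o(h)$ around $\beta$. Then $\beta$ lies in every $U_n$, a contradiction.
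\end{proof}

\begin{claim}
The quotient $v'(t)/u'(t)$ has the same value $d$ for all $t\in Z$.
\end{claim}

\begin{proof}
Suppose that $t_1,t_2\in Z$ give values $d_1\ne d_2$. Choose closed rational intervals $J_i$ around $t_i$ such that, for $s\in J_i\setminus\{t_i\}$,
\[
u(s)\ne\beta\qquad\text{and}\qquad\Bigl|\frac{\alpha-v(s)}{\beta-u(s)}-d_i\Bigr|<\frac{|d_1-d_2|}{2}.
\]
Then $(t_1,t_2)$ is the only zero of the $A$-computable function $|\gamma(s_1)-\gamma(s_2)|$ on $J_1\times J_2$. A unique zero on a compact rational rectangle is computable from the function. So $A$ computes $t_1$ and $\beta=u(t_1)$, a contradiction.
\end{proof}

Let $0<\varepsilon\le1$. By the last two claims, the inequality
\[
|\alpha-v(s)-d(\beta-u(s))|\le\varepsilon|\beta-u(s)|
\]
holds on an open set $O\supseteq Z$. The compact set $\gamma([0,1]\setminus O)$ omits $(\beta,\alpha)$. Hence, for every triple of $T$ close enough to $(\beta,\alpha,0)$, there is $s\in O$ with $|u(s)-b|\le r$ and $|v(s)-a|\le r$. This gives~\eqref{eq:slope}.

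\subsection{The slope is unique}\label{sec:unique}

For later use, the next claim allows $a$ and $\alpha$ to be vectors.

\begin{claim}\label{cl:sharp}
Every c.e.\ set $T$ of rational triples $(b,a,r)$ with $r\ge0$ whose closure contains $(\beta,\alpha,0)$ contains a \defhigh{sharp sequence}, that is, a sequence tending to $(\beta,\alpha,0)$ along which $r/|\beta-b|\to0$.
\end{claim}

\begin{proof}
Otherwise there are $W$ and $K$ such that $|\beta-b|\le Kr$ on $T\cap W$. By searching $T\cap W$ for a triple with $r<2^{-n}$, we compute $\beta$ up to $K2^{-n}$. But $\beta$ is not computable.
\end{proof}

If $T$ has slope $d$, then $(\alpha-a)/(\beta-b)\to d$ along every sharp sequence. So $T$ has only one slope. The union of two translation sets of finite length from $\beta$ to $\alpha$ is again such a set, and its slope is a slope of both. Hence $d$ does not depend on $T$.

\subsection{The slope is zero exactly for nonrandom reals}\label{sec:zero}

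Let $\alpha$ be random. Exchanging the first two coordinates turns $T$ into a translation set of finite length from $\alpha$ to $\beta$, which has a slope $d^*$ by Section~\ref{sec:exists}. Divide the corresponding inequality~\eqref{eq:slope} by $|\beta-b|$ and follow a sharp sequence of $T$. This yields $|1-d^*d|\le\varepsilon|d|$ for every $\varepsilon>0$. Thus $d^*d=1$, and $d\ne0$.

Conversely, let $d\ne0$. Taking $\varepsilon=|d|/2$ in~\eqref{eq:slope}, we find $W$ and an integer $C$ such that $|\beta-b|\le C(|\alpha-a|+r)$ on $T\cap W$. Suppose that $\alpha$ fails a Solovay test of open rational intervals $I_n$. For each $n$, search $T\cap W$ for a triple with $a\in I_n$ and $r<\mu(I_n)$. If one is found, enumerate the open interval with center $b$ and radius $2C\mu(I_n)$. Whenever $\alpha\in I_n$, the search succeeds and the new interval contains $\beta$. So $\beta$ fails a Solovay test, a contradiction. This completes the proof of Theorem~\ref{thm:main}.\qed

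\section{The scope of the theorem}\label{sec:scope}

\subsection{Randomness and finite length are needed}

For a computable function $s\colon\Q\cap[0,1)\to\Q\cap[0,1]$, let $g_s(q)=(1+q-s(q))/2$. If $s(q)\to0$ as $q\nearrow\beta$, then $g_s$ is a total translation function from $\beta$ to $(1+\beta)/2$, and
\begin{equation}\label{eq:spikes}
\rho_{g_s}(q)=\frac12+\frac{s(q)}{2(\beta-q)}.
\end{equation}
The \defhigh{$\psi$-variation} of $g$ is the supremum of $\sum_i\psi(|g(q_{i+1})-g(q_i)|)$ over all $q_0<\dots<q_m$. Part~(i) below is the analogue of the converse of Demuth's theorem in~\cite{BMN}. Part~(ii) applies, for example, to $\psi(t)=t^p$ for each rational $p>1$.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(i)] If $\beta$ is not random, then there is a total translation function of bounded variation from $\beta$ whose ratio has no limit.
\item[(ii)] Let $\psi\colon[0,1]\to[0,\infty)$ be computable and nondecreasing with $\psi(t)=o(t)$ as $t\to0$. There is a total function of finite $\psi$-variation that, for every $\beta$, is a translation function from $\beta$ whose ratio has no limit.
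\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\beta$ fail a Solovay test of rational intervals $(l_n,l_n+\delta_n)$, where we may assume $0<l_n<1$ and $\delta_n\le1$. Effectively choose distinct positive dyadic rationals $q_n\in(l_n-\delta_n,l_n)$ with denominator greater than $n$. Put $s(q_n)=\delta_n$, and $s=0$ elsewhere. Then $s$ is computable and has variation at most $2\sum_n\delta_n$.

(ii) Compute $0<n_0<n_1<\cdots$ with $\psi(2^{-n_k})<2^{-n_k-k}$. Put $s(q)=2^{-n_k}$ if $q$ has denominator $2^{n_k}$ in lowest terms, and $s=0$ elsewhere. Since $|g_s(q)-g_s(q')|\le\max\{|q-q'|,s(q),s(q')\}$, the $\psi$-variation of $g_s$ is at most $\sup_{t>0}\psi(t)/t+2\sum_k2^{-k}$.

In both cases, $s$ exceeds any positive bound only finitely often, so $g_s$ is a translation function. There are $q<\beta$ arbitrarily close to $\beta$ with $\beta-q\le2s(q)$. By~\eqref{eq:spikes}, the ratio is at least $3/4$ at these points, while it is $1/2$ at all nondyadic rationals.
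\end{proof}

\subsection{The reals that have a slope form a field}

\begin{definition}
We write $\alpha\leL\beta$ if there are an integer $c\ge1$ and a partial computable function $F\colon\Q\times\mathbb{N}\to\Q$ such that, whenever $|\beta-q|\le2^{-n}$, the value $F(q,n)$ is defined and $|\alpha-F(q,n)|\le c2^{-n}$.
\end{definition}

So $\alpha$ is computed from $\beta$ with the loss of a constant number of digits. Kumabe, Miyabe, and Suzuki~\cite{KMS} characterized S2a-reducibility by a condition of this kind, stated in terms of signed digits. Every Solovay reduction $g$ gives $\alpha\leL\beta$ through $F(q,n)=g(\max\{0,q-2^{1-n}\})$.

\begin{theorem}\label{thm:field}
For random $\beta$, the following are equivalent.
\begin{enumerate}
\item[(a)] Some translation set from $\beta$ to $\alpha$ has finite length.
\item[(b)] Some translation set from $\beta$ to $\alpha$ has a slope.
\item[(c)] $\alpha\leL\beta$.
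\end{enumerate}
These reals $\alpha$ form a real closed field on which $\alpha\mapsto\der{\alpha}$ is a derivation. Its nonrandom members form a real closed subfield, and its random members satisfy $\beta\leL\alpha$.
\end{theorem}

Thus Theorem~\ref{thm:main} covers every $\alpha$ for which any c.e.\ set of approximations has a finite limit ratio. We use the following criterion for finite length.

\begin{lemma}\label{lem:lip}
A translation set has finite length if all its triples satisfy $b\in[0,1]$ and, for some constant $K$, any two of them satisfy
\begin{equation}\label{eq:lip}
|a-a'|\le K|b-b'|+r+r'.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi(x)$ be the supremum of $a-r-K|x-b|$ over all triples. By~\eqref{eq:lip}, every triple satisfies $a-r\le\varphi(b)\le a+r$. So $\varphi$ is finite and $K$-Lipschitz, and its graph over $[0,1]$ meets all squares.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
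Theorem~\ref{thm:main} shows that (a) implies (b). Under (b), we have $|\alpha-a|\le C(|\beta-b|+r)$ on $T\cap W$ for suitable $C$ and $W$. We obtain (c) by letting $F(q,n)=a$ for the first triple found in $T\cap W$ with $|b-q|<2^{1-n}$ and $r<2^{-n}$.

We prove that (c) implies (a) for several reals at once. Let $\alpha=(\alpha_1,\dots,\alpha_k)$ with $\alpha_i\leL\beta$, witnessed in the maximum norm by a vector-valued $F$ and a constant $c$. Fix a rational interval $I\subseteq[0,1]$ of length at most $1/4$ around $\beta$. For rational $q\in I$, accept $(q,n)$ if, for all $m\le n$ and all multiples $p$ of $2^{-m-2}$ with $|p-q|\le2^{-m-1}$, the values below are defined and
\[
|F(p,m)-F(q,n)|\le2c2^{-m}.
\]
Acceptance is c.e., and $(q,n)$ is accepted whenever $|\beta-q|\le2^{-n-1}$. Given accepted pairs $(q,n)$ and $(q',n')$, take the largest $m\le\min\{n,n'\}$ with $|q-q'|\le2^{-m-2}$. A multiple of $2^{-m-2}$ nearest to $q$ is tested for both pairs. Together with the maximality of $m$, this gives
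\[
|F(q,n)-F(q',n')|\le4c2^{-m}\le4c\bigl(8|q-q'|+2^{-n}+2^{-n'}\bigr).
\]
So the set $T$ of triples $(q,F(q,n),4c2^{-n})$ with $(q,n)$ accepted satisfies~\eqref{eq:lip}. Each coordinate gives a translation set of finite length, which proves (a).

Now let $H$ be computable and continuously differentiable near $\alpha$. Keep only those triples of $T$ for which $a$ lies in a small rational box around $\alpha$, on which $H$ has an integer Lipschitz constant $M$. Replace each $(b,a,r)$ by $(b,h,(M+1)r)$, where $h$ is a rational within $r$ of $H(a)$. By Lemma~\ref{lem:lip}, the result is a translation set of finite length from $\beta$ to $H(\alpha)$. Following a sharp sequence of $T$, we obtain
\[
\frac{\partial H(\alpha)}{\partial\beta}=\lim\frac{H(\alpha)-H(a)}{\beta-b}=\sum_{i=1}^k\frac{\partial H}{\partial x_i}(\alpha)\,\frac{\partial\alpha_i}{\partial\beta}.
\]
As in Miller's argument~\cite{Miller}, apply this to the field operations, and to a simple real root of a polynomial as a function of its coefficients. It follows that we have a derivation on a field. Both the field and the kernel of the derivation contain every real algebraic over them, so they are real closed. By Theorem~\ref{thm:main}, the kernel consists of the nonrandom members. The last assertion holds because (a) is symmetric in the two reals.
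\end{proof}

\subsection{A corrected form of Titov's conjecture}

By~\cite[Theorem~3.7]{KMS}, S2a-reducibility between computably approximable reals is equivalent to the existence of functions $f$ and $h$ as in the next theorem. Titov~\cite{T24} conjectured that $f'(\beta)=h'(\beta)=d$, where $d$ is independent of $f$ and $h$ and vanishes exactly for nonrandom $\alpha$. By~\cite{ST}, the derivatives need not exist. We show that this is the only way in which the conjecture fails.

\begin{theorem}
Let $\beta$ be random. Let $f\le h$ be Lipschitz functions on $\R$ such that $f$ is lower semicomputable, $h$ is upper semicomputable, and $f(\beta)=h(\beta)=\alpha$. Then $\der{\alpha}$ is defined, and it is the unique real $d$ such that
\begin{equation}\label{eq:sandwich}
f(x)-o(|x-\beta|)\le\alpha+d(x-\beta)\le h(x)+o(|x-\beta|)\qquad(x\to\beta).
\end{equation}
In particular, if $f$ or $h$ is differentiable at $\beta$, its derivative there is $\der{\alpha}$.
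\end{theorem}

\begin{proof}
The triples with $b\in[0,1]$, $a-r<f(b)$, and $h(b)<a+r$ form a translation set from $\beta$ to $\alpha$. It has finite length since the graph of $f$ meets its squares. If $d$ satisfies~\eqref{eq:sandwich}, then $(\alpha-a)/(\beta-b)\to d$ along a sharp sequence, so $d=\der{\alpha}$.

Let $K$ be an integer Lipschitz constant of $f$. Coded as in Claim~\ref{cl:curve}, the $K$-Lipschitz functions $\varphi$ on $[0,1]$ with $f\le\varphi\le h$ form a $\Pi^0_1$ class that contains $f$. By Theorems~\ref{thm:basis} and~\ref{thm:demuth}, some member $\varphi$ is differentiable at $\beta$, and $d=\varphi'(\beta)$ satisfies~\eqref{eq:sandwich}. For the last assertion, apply~\eqref{eq:sandwich} on both sides of $\beta$.
\end{proof}

\section{The theorem for arbitrary Solovay reductions}\label{sec:arbitrary}

\begin{definition}
A set $P$ is \defhigh{porous} at $\beta$ if there is $\varepsilon>0$ such that, for arbitrarily small $\delta>0$, the interval $(\beta-\delta,\beta+\delta)$ contains an open interval of length $\varepsilon\delta$ that is disjoint from $P$. The real $\beta$ is a \defhigh{non-porosity point} if no $\Pi^0_1$ class $P\subseteq[0,1]$ containing $\beta$ is porous at $\beta$. Using $(\beta-\delta,\beta)$ instead, we obtain the notions \defhigh{left porous} and \defhigh{left non-porosity point}.
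\end{definition}

\begin{theorem}\label{thm:arbitrary}
Let $\beta$ be random.
\begin{enumerate}
\item[(i)] For every Solovay reduction $g$ from $\beta$ to $\alpha$, the ratio $\rho_g$ tends to $\der{\alpha}$ along some sequence $q\nearrow\beta$.
\item[(ii)] The ratio of every Solovay reduction from $\beta$ converges if and only if $\beta$ is a left non-porosity point.
\end{enumerate}
\end{theorem}

Bienvenu, Hölzl, Miller, and Nies~\cite{BHMN} proved that every random real that does not compute $\emptyset'$ is a non-porosity point. Our use of porosity follows their work on the Denjoy alternative. Their result gives the following.

\begin{corollary}\label{cor:incomplete}
If $\beta$ is random and does not compute $\emptyset'$, then $\rho_g\to\der{\alpha}$ for every Solovay reduction $g$ from $\beta$ to $\alpha$.
\end{corollary}

For left-c.e.\ $\beta$, the class $[\beta,1]$ is left porous at $\beta$, which explains the counterexample in~\cite[Section~1]{T24}. By Proposition~\ref{prop:sharp}(ii), boundedness of the ratio cannot be dropped for any $\beta$.

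\subsection{The proof of Theorem~\ref{thm:arbitrary}}

Let the integer $c$ bound $\rho_g$. For a multiple $q\in[0,1)$ of $2^{-n}$, accept $(q,n)$ if, for all multiples $p\in[0,q]$ of $2^{-n}$, the value $g(p)$ is defined and
\[
|g(q)-g(p)|\le c(q-p)+2c2^{-n}.
\]
Let $T$ consist of the triples $(q,g(q),6c2^{-n})$ with $(q,n)$ accepted. Further, let
\[
P=\{x\in[0,1]:|g(p)-g(q)|\le c(2x-p-q)\text{ for all }p,q<x\text{ in }\operatorname{dom}g\}.
\]
This is a $\Pi^0_1$ class, and it contains $\beta$ by the choice of $c$. For $x>0$, write $x_n$ for the largest multiple of $2^{-n}$ strictly below $x$. If $x\in P\cap(0,\beta]$, then every pair $(x_n,n)$ is accepted, because $2x-p-x_n\le x_n-p+2^{1-n}$. Taking $x=\beta$, we see that $T$ is a translation set from $\beta$ to $\alpha$.

\begin{claim}
The set $T$ has finite length, and hence has slope $d=\der{\alpha}$.
\end{claim}

\begin{proof}
Let $(q,n)$ and $(q',m)$ be accepted, where $n\le m$. If $q\le q'$, then~\eqref{eq:lip} with $K=c$ follows from the acceptance of $(q',m)$. Otherwise, let $p$ be the largest multiple of $2^{-n}$ with $p\le q'$. It is tested for both pairs, so
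\[
|g(q)-g(q')|\le c(q-p)+c(q'-p)+4c2^{-n}\le c(q-q')+6c2^{-n}.
\]
Thus Lemma~\ref{lem:lip} applies.
\end{proof}

For (i), it suffices by~\eqref{eq:slope} to find accepted pairs with $q\nearrow\beta$ and $2^{-n}/(\beta-q)\to0$. If there is no such sequence, there are $K$ and a rational $p\in LC(\beta)$ such that $\beta-q\le K2^{-n}$ for all accepted $(q,n)$ with $p\le q<\beta$. For large $n$, test the multiples $q\ge p$ of $2^{-n}$ in increasing order until one is accepted. This happens at $\beta_n$ at the latest, so all tests terminate. The result is within $K2^{-n}$ of $\beta$. So $\beta$ is computable, a contradiction.

For (ii), first let $\beta$ be a left non-porosity point, and let $0<\varepsilon<1$. For every rational $p<\beta$ close enough to $\beta$, there is $x\in P$ with $p<x<p+\varepsilon(\beta-p)$, and~\eqref{eq:slope} applies to the triple of $(x_n,n)$ for all large $n$. We have
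\[
|\alpha-g(p)-d(\beta-p)|\le|\alpha-g(x_n)-d(\beta-x_n)|+|g(x_n)-g(p)|+|d|\,|x_n-p|.
\]
Bound the first term on the right by~\eqref{eq:slope} and the second by the definition of $P$. Letting $n\to\infty$, we get
\[
|\alpha-g(p)-d(\beta-p)|\le\varepsilon(\beta-x)+(c+|d|)(x-p)\le(1+c+|d|)\,\varepsilon(\beta-p).
\]
Hence $\rho_g\to d$.

Conversely, let a $\Pi^0_1$ class $Q\ni\beta$ be left porous at $\beta$ with constant $\varepsilon$. Write $Q$ as the intersection of a computable decreasing sequence of finite unions $Q_m$ of closed rational intervals. Put $s(q)=\operatorname{dist}(q,Q_m)$, where $m$ is the denominator of $q$. Since $s(q)\le|\beta-q|$, the function $g_s$ in~\eqref{eq:spikes} is a Solovay reduction from $\beta$ to $(1+\beta)/2$. By (i), its ratio tends to $1/2$ along some sequence. On the other hand, consider a gap of $Q$ of length $\varepsilon\delta$ in $(\beta-\delta,\beta)$. Rationals near its midpoint with large denominators satisfy $s(q)\ge\varepsilon\delta/4$, so their ratio is at least $1/2+\varepsilon/8$. Thus the ratio has no limit.\qed

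\subsection{Incompleteness is not necessary}

One might expect the converse of Corollary~\ref{cor:incomplete} to hold. Whether a Turing complete random real can be a non-porosity point was left open in~\cite[Section~1.1]{BHMN} and in~\cite[Section~4]{MNZ}. We show that it can, so the converse fails.

\begin{theorem}
Every set is computable from a random non-porosity point.
\end{theorem}

\begin{proof}
By the Ku\v{c}era--G\'acs theorem, it suffices to compute a given random sequence $y=y_1y_2\cdots$. We identify reals with their binary expansions, and a string $\sigma$ with the dyadic interval $[\sigma]$. Divide the bit positions into consecutive blocks $B_1,B_2,\dots$ of lengths $N_j=3^j$. Let $\nu=\nu_y$ be the measure under which the blocks are independent and block $j$ is uniformly distributed on the strings with majority bit $y_j$. Then $\nu$-almost every $x$ computes $y$.

The average of $\nu_z$ over all $z\in2^\omega$ is $\mu$. So, for a universal Martin-Löf test $(U_n)$, the lower semicomputable function $z\mapsto\sum_n\nu_z(U_n)$ has a finite integral. It is therefore finite at the random point $y$. Hence $\nu$-almost every $x$ is random.

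\begin{claim}\label{cl:uniform}
For $\nu$-almost every $x$, every integer $K$, and all large $n$, the following holds. If $|\sigma|=n$ and $[\sigma]$ meets $[x-K2^{-n},x+K2^{-n}]$, then $1/2\le\nu([\sigma])/\nu([x\uh n])\le2$.
\end{claim}

\begin{proof}
Let $p_j(\sigma)$ be the probability that block $j$ has majority $y_j$ when $\sigma$ is extended by fair coin tosses. Then
\begin{equation}\label{eq:product}
\nu([\sigma])=2^{-|\sigma|}\prod_j2p_j(\sigma),
\end{equation}
where all but finitely many factors are $1$. Recall that the number of heads in $k$ tosses takes each value with probability $O(k^{-1/2})$. Consider two conditions on $x$ and $j$:
\begin{enumerate}
\item[(a)] in block $j$ of $x$, the bit $y_j$ wins by a margin greater than $N_j^{1/3}$;
\item[(b)] $p_j(x\uh n)\ge j^{-2}$ for all $n$.
\end{enumerate}
Condition (a) fails with $\nu$-probability $O(N_j^{-1/6})$. Condition (b) fails with probability at most $2j^{-2}$, because the minimal initial parts $\tau$ of block $j$ that violate it form a prefix-free set and each has probability at most $2j^{-2}2^{-|\tau|}$. By the Borel--Cantelli lemma, $\nu$-almost every $x$ is random and satisfies (a) and (b) for all large $j$. Fix such an $x$.

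By a Solovay test, for all large $m$ the distance from $x$ to the multiples of $2^{-m}$ exceeds $2^{-m}/m^2$. Apply this to $m=n-\ell$, where $\ell=\lceil3\log_2n\rceil$. The distance then exceeds $n2^{-n}$. So, for large $n$, every $\sigma$ as in the claim differs from $x\uh n$ only in its last $\ell$ bits. If position $n$ lies in $B_i$, then $\ell=O(i)$, and only the factors with $j\in\{i-1,i\}$ in~\eqref{eq:product} can be affected.

For such $j$, let $k$ be the number of positions of $B_j$ after position $n$. If $k\le N_j^{1/4}$, then $2(k+\ell)<N_j^{1/3}$ for large $n$, and (a) gives $p_j(\sigma)=p_j(x\uh n)=1$. Otherwise,
\[
|p_j(\sigma)-p_j(x\uh n)|=O(\ell k^{-1/2})=O(jN_j^{-1/8})=o(j^{-2}).
\]
By (b), in both cases $p_j(\sigma)/p_j(x\uh n)\to1$ uniformly in $\sigma$ as $n\to\infty$. The claim follows from~\eqref{eq:product}.
\end{proof}

The Lebesgue density theorem holds for every finite Borel measure on $\R$~\cite[Corollary~2.14]{Mattila}. So $\nu$-almost every $x$ satisfies
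\begin{equation}\label{eq:density}
\lim_{\delta\to0}\frac{\nu([x-\delta,x+\delta]\setminus P)}{\nu([x-\delta,x+\delta])}=0
\end{equation}
for each of the countably many $\Pi^0_1$ classes $P$ that contain $x$. Fix a random $x$ that computes $y$ and satisfies~\eqref{eq:density} and Claim~\ref{cl:uniform}.

Suppose that such a class $P$ is porous at $x$ with constant $\varepsilon$, and let $K=\lceil4/\varepsilon\rceil$. For a small $\delta$ witnessing porosity, choose $n$ with $\varepsilon\delta/4\le2^{-n}<\varepsilon\delta/2$. The gap contains a dyadic interval of length $2^{-n}$, and at most $2K+2$ such intervals meet $[x-\delta,x+\delta]$. By Claim~\ref{cl:uniform}, the quotient in~\eqref{eq:density} is at least $1/(8K+8)$, a contradiction.
\end{proof}

\section{The theorem for nondecreasing functions}\label{sec:monotone}

For nondecreasing functions, the Limit Theorem can fail at a real only if some ratio tends to infinity there.

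\begin{theorem}\label{thm:monotone}
For every $\beta$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every $\alpha$ there is a real $d$ such that $\rho_g\to d$ for all nondecreasing translation functions $g$ from $\beta$ to $\alpha$.
\item[(b)] No nondecreasing translation function $g$ from $\beta$ to any real satisfies $\rho_g\to\infty$.
\end{enumerate}
If both conditions are restricted to total functions, then each holds if and only if $\beta$ is computably random.
\end{theorem}

The total case is a one-sided variant of the theorem of Brattka, Miller, and Nies~\cite{BMN} that the computably random reals are the common points of differentiability of the computable nondecreasing functions. Like them, we turn oscillation into growth. For partial functions, this has to be done without looking to the right of the argument. For this purpose we use the reflection map known from queueing theory.

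\subsection{Oscillation yields an infinite ratio}

Call a nondecreasing function $H\colon[0,1]\to[0,\infty)$ \defhigh{steep} if
\[
\frac{H(\beta-)-H(q)}{\beta-q}\to\infty\qquad(q\nearrow\beta).
\]
Call it \defhigh{approximable} if some algorithm halts on all inputs $(q,m)$ with $q\in LC(\beta)$ and, whenever it halts on an input $(q,m)$, returns a rational within $2^{-m}$ of $H(q)$.

\begin{claim}\label{cl:rational}
If some approximable function $H$ is steep, then (b) fails. If the algorithm is total, then (b) fails for a total function.
\end{claim}

\begin{proof}
Enumerate $\Q\cap[0,1)$ without repetition as $q_0,q_1,\dots$, and put
\[
J(q_m)=2^{-m-1}+\sum_{j:\,q_j<q_m}2^{-j}.
\]
Use the algorithm to compute a rational $g(q_m)$ within $2^{-m-2}$ of $H(q_m)+J(q_m)$. For $q_m<q_n$, we have $J(q_n)-J(q_m)\ge2^{-m-1}+2^{-n-1}$. Hence $g(q_n)-g(q_m)>H(q_n)-H(q_m)$ whenever both values are defined. So $g$ is positive, bounded, and strictly increasing. After division by a large integer, it is a translation function whose ratio tends to infinity.
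\end{proof}

\begin{claim}\label{cl:queue}
Let $g$ be a nondecreasing translation function from $\beta$ to $\alpha$ with $\liminf\rho_g<\limsup\rho_g$. Then some approximable function is steep, with a total algorithm if $g$ is total.
\end{claim}

\begin{proof}
Choose rationals $c,c'$ with $\liminf\rho_g<c<c'<\limsup\rho_g$, and let $\theta=c/c'\in(0,1)$. Extend $g$, not necessarily effectively, to a nondecreasing function on $[0,1]$. For nonnegative nondecreasing functions $A$ and $S$, define
\[
(A*S)(x)=\inf_{0\le y\le x}\bigl(A(y)+S(x)-S(y)\bigr).
\]
This function is nondecreasing, and $0\le A*S\le A$. Write $A\sim S$ if $A-S$ is constant on some interval $(p,\beta)$ with $p<\beta$. Then
\begin{equation}\label{eq:local}
(A-S)(y)<(A-S)(\beta-)\text{ for some }y<\beta\quad\Longrightarrow\quad A*S\sim S,
\end{equation}
because arguments close to $\beta$ do not affect the infimum of $A-S$. Now put
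\[
H_0=\mathrm{id},\qquad G_k=H_k*(g/c),\qquad H_{k+1}=(\theta G_k)*\mathrm{id}.
\]
Each $H_k$ is nondecreasing and $1$-Lipschitz, and $0\le H_k\le\theta^k$.

We show by induction that $H_k\sim\mathrm{id}$. Given this for $k$, a rational $y$ close to $\beta$ with $\rho_g(y)<c$ satisfies the premise of~\eqref{eq:local} for $H_k$ and $g/c$. Thus $\theta G_k\sim g/c'$. Next, a rational $y$ close to $\beta$ with $\rho_g(y)>c'$ satisfies the premise for $\theta G_k$ and $\mathrm{id}$. Thus $H_{k+1}\sim\mathrm{id}$. Consequently, $H=\sum_kH_k$ is steep.

To approximate $H_k(q)$, run the recursion on a finite rational grid in $[0,q]$ that contains $0$ and $q$ and has mesh at most $\delta$. Restricting one infimum to the grid increases it by at most $\delta$. For $G_k$, move $y$ up to the nearest grid point, and use that $H_k$ is $1$-Lipschitz and $g$ is nondecreasing. For $H_{k+1}$, move $y$ down, and use that $G_k$ is nondecreasing. An error in $A$ causes at most the same error in $A*S$, so the total error is at most $2k\delta$.

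This computation halts if the original function $g$ is defined on the grid, and in particular if $q<\beta$. Since $H_k\le\theta^k$, the sum $H$ is approximable.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:monotone}}

Identify $\beta$ with its binary expansion that has infinitely many ones. We first show that the total version of (b) is equivalent to computable randomness.

Let $g$ be total and nondecreasing with $\rho_g\to\infty$, and put $g(1)=1$. Then
\[
M(\sigma)=2^{|\sigma|}\bigl(g(0.\sigma+2^{-|\sigma|})-g(0.\sigma)\bigr)
\]
is a computable martingale. If $\sigma1$ is a prefix of $\beta$, then $M(\sigma)\ge\rho_g(0.\sigma)/2$. So $M$ succeeds on $\beta$.

Conversely, let a computable martingale $M$ succeed on $\beta$. By the savings trick~\cite{DH}, we may assume that $M(\tau)\ge M(\sigma)-2$ whenever $\tau$ extends $\sigma$. Then $M(\sigma)$ grows at most linearly in $|\sigma|$, so the measure $[\sigma]\mapsto2^{-|\sigma|}M(\sigma)$ has a computable distribution function $H$. On $[\beta\uh n]$, all difference quotients of $H$ are at least $M(\beta\uh n)-2$. So $H$ is steep, and Claim~\ref{cl:rational} applies.

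Clearly (a) implies (b) in both versions. Now assume (b) in either version. By Claims~\ref{cl:rational} and~\ref{cl:queue}, all ratios in question have finite limits. Suppose that two translation functions $g,g'$ from $\beta$ to $\alpha$ have limits $d<d'$. Choose a rational $\kappa$ with $1/2<\kappa(d'-d)<1$. For rationals $q<\beta$ close to $\beta$, the value $q+\kappa(g(q)-g'(q))$ is still below $\beta$ and is at most half as far from it as $q$. Iterating this map computes $\beta$. This is impossible because (b) implies that $\beta$ is computably random.\qed

\begin{corollary}
\begin{enumerate}
\item[(i)] If $LC(\beta)$ is not $\Pi^0_2$, then the conclusion of Theorem~\ref{thm:titov} holds exactly if $\beta$ is computably random. In particular, it holds for continuum many reals that are not Martin-Löf random.
\item[(ii)] If $\beta$ is left-c.e., then it holds exactly if $\beta$ is Martin-Löf random.
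\item[(iii)] It fails for some Schnorr random real, even for total functions.
\end{enumerate}
\end{corollary}

\begin{proof}
For a translation function $g$ from $\beta$, the rationals $p\in[0,1)$ such that $g$ is defined on $\Q\cap[0,p]$ form a $\Pi^0_2$ superset of $LC(\beta)$. Under the assumption of (i), this set contains some $p\ge\beta$. Then $q\mapsto g(\min\{q,p\})$ is total and has the same ratio as $g$, so the total case of Theorem~\ref{thm:monotone} applies.

By~\cite{NST}, each of the continuum many high degrees contains a computably random real that is not Martin-Löf random, and a Schnorr random real that is not computably random. This gives the rest of (i), and (iii).

For (ii), one direction is Corollary~\ref{cor:main}. For the other, take strictly increasing computable approximations $b_n\nearrow\beta$ and $\Omega_n\nearrow\Omega$ in $(0,1)$, where $\Omega$ is random and $\beta$ is not. Put $g(q)=\Omega_{\min\{n:\,b_n>q\}}$. The triples $(g(q),q,0)$ form a translation set of finite length from $\Omega$ to $\beta$. Its slope is $0$ by Theorem~\ref{thm:main}, so $\rho_g\to\infty$.
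\end{proof}

\section{Conclusion and further extensions}

For random $\beta$, the value $\der{\alpha}$ is defined for every $\alpha\leL\beta$, and it detects whether $\alpha$ is random. What the Limit Theorem demands of $\beta$ depends on the approximations allowed. For sets of finite length, it demands exactly Martin-Löf randomness. For total nondecreasing functions, it demands exactly computable randomness, so the direct adaptation to Schnorr randomness asked about in~\cite{T24} is false. For arbitrary Solovay reductions from a random real, it demands exactly left non-porosity.

We leave two questions open. Is every random left non-porosity point a non-porosity point? And on the countably many reals with a $\Pi^0_2$ left cut, can condition~(b) of Theorem~\ref{thm:monotone} be expressed in terms of initial segment complexity?

\end{document}
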